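\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\An}{\ddot{\mathfrak H}^{\mathfrak c}}
\newcommand{\Bn}{\ddot{\mathfrak H}^-}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cl}{\mathcal C}
\newcommand{\Tn}{\C S_n^-}
\newcommand{\Py}{\C[\underline{y}]}

\begin{document}

\title[Spin double affine Hecke algebras]
{A short proof of the PBW and isomorphism theorems for spin double
affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Wang's theorem that the two
rational double affine Hecke algebras $\An$ and $\Bn$ of the spin
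symmetric group have PBW bases and satisfy
$\An\cong\Cl_n\otimes\Bn$. The PBW property is read off from one
explicit module, with no use of Koszul deformation theory or the
diamond lemma. The isomorphism is a change of generators, which also
gives its affine and trigonometric versions.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}

Wang \cite{W} attached two algebras of Cherednik type to the spin
symmetric group: the rational double affine Hecke-Clifford algebra
(DaHCa) $\An$ and the rational spin double affine Hecke algebra
(sDaHa) $\Bn$. His main result \cite[Theorems 2.2, 3.2 and 4.2]{W}
consists of the PBW decompositions
\begin{align*}
\An&\cong \C[x_1,\ldots,x_n]\otimes\C S_n\otimes\Cl_n\otimes
 \C[y_1,\ldots,y_n],\\
\Bn&\cong \Cl[\xi_1,\ldots,\xi_n]\otimes\Tn\otimes\C[y_1,\ldots,y_n],
\end{align*}
together with a superalgebra isomorphism $\An\cong\Cl_n\otimes\Bn$,
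where $\Cl_n$ is a Clifford algebra. We prove all three statements,
for every $n$ and every value of the parameter.

The PBW property is the difficult part. In \cite{W}, and with more
detail in Khongsap-Wang \cite{KW1}, it is obtained by rerunning the
Koszul deformation argument of Etingof-Ginzburg \cite{EG} over the
semisimple algebra $\Cl_n\rtimes\C S_n$. One must then check the
invariance of the relations and the Jacobi identity for all triples of
polynomial generators. Bazlov and Berenstein \cite{BB} reach $\Bn$
through braided doubles and cocycle twists of Nichols algebras. The
presentation of $\Bn$ also fits the setting of Naidu \cite{Nai}, whose
PBW criterion rests on the diamond lemma. Each of these routes passes
through a general theorem on PBW bases. The proof below needs only the
monomial basis of $\Cl_n$ and the Coxeter presentation of $S_n$.

\subsection{}

In Section~\ref{sec:clifford} we write the regular representation of
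$\An$ in closed form. Its underlying space is
$\C[y_1,\ldots,y_n]\otimes B$, where $B$ is the algebra on the
generators other than the $y$'s, and $x_i$ acts by
$$1\otimes x_i+u\sum_{k\neq i}\partial_{ik}\otimes(1-c_ic_k)s_{ik},$$
where $\partial_{ik}$ is a divided difference. A single double
commutator shows that these operators commute, and the PBW basis can
be seen from their leading terms. The argument works over any
commutative ring.

Section~\ref{sec:spin} transfers the basis to $\Bn$ by means of the
isomorphism, which is proved in Section~\ref{sec:isom}. There we
change generators \emph{before} imposing the relations. Each relation
of $\An$ becomes a unit of $\Cl_n$ times a relation of $\Bn$. Thus
there is no need to verify two homomorphisms, or to quote the
finite-dimensional isomorphism of Sergeev \cite{Ser} and Yamaguchi
\cite{Yam}. Two more identities, in Section~\ref{sec:trig}, give the
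affine and trigonometric isomorphisms.

\subsection{}

Several ideas are borrowed. Proving a PBW theorem by constructing the
regular representation is classical; Griffeth \cite[Theorem~2.1]{Gr}
does this for Drinfeld Hecke algebras, with recursively defined
operators. The double commutator comes from a standard proof of
Dunkl's commutativity theorem \cite{Dun}, see Etingof-Ma
\cite[\S2.5]{EM}. The resulting proof of the PBW theorem for ordinary
rational Cherednik algebras \cite[\S\S3.1--3.2]{EM} is our closest
model, although it does not carry over as it stands
(Remark~\ref{rem:why}). Our operator is suggested by the commutation
formula \cite[Lemma~2.12]{W}, which we do not use. The substitution in
Section~\ref{sec:isom} is that of \cite{Ser, Yam, W}, and the standard
identity \eqref{eq:refl} serves a similar purpose in
\cite[\S2.3]{KW2}.

\section{The PBW theorem for the rational DaHCa}\label{sec:clifford}
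\subsection{The algebra $\An$}

Write $s_{ij}\in S_n$ for the transposition $(i\,j)$, and put
$s_i=s_{i,i+1}$. The Clifford algebra $\Cl_n$ has generators
$c_1,\ldots,c_n$, with $c_i^2=1$ and $c_ic_j=-c_jc_i$ for $i\ne j$,
and it has a basis $c^\epsilon$, $\epsilon\in\{0,1\}^n$. The group
$S_n$ permutes the $c_i$. Let $V$ be their linear span. Taking $v=c_l$
one sees that
\begin{equation}\label{eq:refl}
(c_i-c_j)\,v=-s_{ij}(v)\,(c_i-c_j)\qquad(v\in V,\ i\neq j).
\end{equation}
For $i\neq j$, set
$$\tau_{ij}=(1-c_ic_j)s_{ij}=c_i(c_i-c_j)s_{ij}\in\Cl_n\rtimes\C S_n.$$
By \eqref{eq:refl}, $(c_i-c_j)s_{ij}$ anticommutes with every $c_l$.
Hence
\begin{equation}\label{eq:ctau}
c_l\tau_{ij}=(-1)^{\delta_{il}}\tau_{ij}c_l .
\end{equation}

\begin{definition}[\cite{W}]\label{def:A}
For $u\in\C$, the algebra $\An$ is generated by $\Cl_n\rtimes\C S_n$
and $x_i,y_i$ $(1\le i\le n)$, with the following relations, in which
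$\sigma\in S_n$ and $i\ne j$:
\begin{gather}
\sigma y_i=y_{\sigma i}\sigma,\qquad c_ly_i=y_ic_l,\qquad
 [y_i,y_j]=0, \label{rel:y}\\
\sigma x_i=x_{\sigma i}\sigma,\qquad
 c_lx_i=(-1)^{\delta_{il}}x_ic_l, \label{rel:x}\\
[y_j,x_i]=u\tau_{ij},\qquad [y_i,x_i]=-u\sum_{k\ne i}\tau_{ik},
 \label{rel:xy}\\
[x_i,x_j]=0. \label{rel:xx}
\end{gather}
The $c_i$ are odd and the other generators are even.
\end{definition}

For $f\in\Py=\C[y_1,\ldots,y_n]$, let
$\partial_{ik}(f)=(f-s_{ik}(f))/(y_i-y_k)$. If $y$ is a linear form in
$y_1,\ldots,y_n$, then $\partial_{ik}(y)=-\partial_{ki}(y)$ is a
scalar. The relations \eqref{rel:xy} say exactly that, for all such
$y$,
\begin{equation}\label{eq:cross}
[x_i,y]=u\sum_{k\ne i}\partial_{ik}(y)\,\tau_{ik}.
\end{equation}

\begin{lemma}\label{lem:key}
The relations \eqref{rel:x} and \eqref{rel:xy}, without
\eqref{rel:xx}, imply that $[x_i,x_j]$ commutes with
$y_1,\ldots,y_n$.
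\end{lemma}

\begin{proof}
Let $i\ne j$. By \eqref{rel:x}, $\tau_{ik}$ commutes with $x_j$ for
$k\ne i,j$, and
$$\tau_{ij}x_j=(1-c_ic_j)x_is_{ij}=x_i(1+c_ic_j)s_{ij}=x_i\tau_{ji}.$$
The same holds with $i$ and $j$ exchanged. So for a linear form $y$,
\eqref{eq:cross} gives
\begin{align*}
[[x_i,x_j],y]&=[[x_i,y],x_j]-[[x_j,y],x_i]\\
&=u\,\partial_{ij}(y)\,
 (\tau_{ij}x_j-x_j\tau_{ij}+\tau_{ji}x_i-x_i\tau_{ji})=0.\qedhere
\end{align*}
\end{proof}

\subsection{A module for $\An$}

The monoid $\Z_+^n\rtimes S_n$, whose elements we write as
$x^a\sigma$, acts on $\Cl_n$ by automorphisms: $\sigma$ permutes the
generators, and $x_i$ sends $c_l$ to $(-1)^{\delta_{il}}c_l$. Let $B$
be the semidirect product of $\Cl_n$ with this monoid. By
construction, $B$ has the basis $x^a\sigma c^\epsilon$, and it is
generated by $\Cl_n\rtimes\C S_n$ and the $x_i$ with defining
relations \eqref{rel:x} and \eqref{rel:xx}.

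\begin{proposition}\label{prop:module}
There is an action $\circ$ of $\An$ on $\Py\otimes B$ given by
\begin{gather*}
y_i\circ(f\otimes w)=y_if\otimes w,\qquad
c_i\circ(f\otimes w)=f\otimes c_iw,\\
\sigma\circ(f\otimes w)=\sigma(f)\otimes\sigma w,\\
x_i\circ(f\otimes w)=f\otimes x_iw
 +u\sum_{k\ne i}\partial_{ik}(f)\otimes\tau_{ik}w .
\end{gather*}
\end{proposition}

\begin{proof}
The relations not involving the $x_i$ are clear. Conjugation by
$\sigma$ permutes the indices of $\partial_{ik}$ and $\tau_{ik}$,
which gives the first relation in \eqref{rel:x}. The second follows
from \eqref{eq:ctau}. For a linear form $y$ we have
$\partial_{ik}(yf)-y\,\partial_{ik}(f)=\partial_{ik}(y)\,s_{ik}(f)$,
while $\tau_{ik}\circ(f\otimes w)=s_{ik}(f)\otimes\tau_{ik}w$. This
gives \eqref{eq:cross}.

Lemma~\ref{lem:key} now applies to our operators, so $[x_i,x_j]$ acts
$\Py$-linearly. Since $\partial_{ik}(1)=0$, it sends $1\otimes w$ to
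$1\otimes[x_i,x_j]w=0$. Hence it acts as zero, which is
\eqref{rel:xx}.
\end{proof}

\subsection{The PBW basis of $\An$}

\begin{theorem}\label{th:PBW}
The elements $x^a\sigma c^\epsilon y^b$, with $a,b\in\Z_+^n$,
$\sigma\in S_n$ and $\epsilon\in\{0,1\}^n$, form a basis of $\An$.
Equivalently, multiplication is a linear isomorphism
$$\C[x_1,\ldots,x_n]\otimes\C S_n\otimes\Cl_n\otimes\C[y_1,\ldots,y_n]
\stackrel{\cong}{\longrightarrow}\An .$$
\end{theorem}

\begin{proof}
The relations move a $y_j$ to the right of any other generator, up to
a change of index and words with fewer $y$'s. By induction on the
number of $y$'s, the given elements span $\An$.

Each $\partial_{ik}$ lowers the degree in $\Py$. So, in the module of
Proposition~\ref{prop:module},
$$x^a\sigma c^\epsilon y^b\circ(1\otimes1)
=\sigma(y^b)\otimes x^a\sigma c^\epsilon
+(\text{terms of lower degree in }y).$$
These leading terms are distinct members of the monomial basis of
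$\Py\otimes B$: the second factor determines $a,\sigma,\epsilon$, and
the first then determines $b$. Hence the given elements are linearly
independent.
\end{proof}

\begin{remark}
Divided differences are defined over $\Z$. The theorem and its proof
therefore hold with $\C$ replaced by any commutative ring, whether or
not $\Cl_n\rtimes S_n$ is semisimple over it.
\end{remark}

\begin{remark}\label{rem:why}
Neither of the familiar forms of the Dunkl operators would serve here.
The Dunkl modules of \cite[\S2.5]{W} are not faithful, because the
central element $x_1^2+\cdots+x_n^2$ annihilates them. The usual Dunkl
embedding would send $x_i$ to
$x_i-u\sum_{k\ne i}(y_i-y_k)^{-1}\tau_{ik}$, in a localization of the
algebra with parameter $0$. But these elements do not commute: for
$n=2$ their commutator is $-4u^2c_1c_2(y_1-y_2)^{-2}$. This is why we
keep the tensor factor $B$ and add the term $1\otimes x_i$.
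\end{remark}

\section{The PBW theorem for the rational sDaHa}\label{sec:spin}
\subsection{The algebra $\Bn$}

Write $[g,h]_+=gh+hg$. The spin group algebra $\Tn$ has odd generators
$t_1,\ldots,t_{n-1}$ and relations
$$t_i^2=1,\qquad t_it_{i+1}t_i=t_{i+1}t_it_{i+1},\qquad
[t_i,t_j]_+=0\quad(|i-j|>1).$$
The odd transpositions, denoted by $[i,j]$ in \cite{W}, are
\begin{equation}\label{eq:tij}
t_{ij}=-t_{ji}=(-1)^{j-i-1}\,t_{j-1}\cdots t_{i+1}t_it_{i+1}\cdots t_{j-1}
\qquad(i<j).
\end{equation}
Let $\Cl[\xi_1,\ldots,\xi_n]$ be the skew polynomial algebra with
$[\xi_i,\xi_j]_+=0$ for $i\ne j$.

\begin{definition}[\cite{W}]\label{def:B}
For $u\in\C$, the superalgebra $\Bn$ is generated by $\Tn$, odd
elements $\xi_i$ and even elements $y_i$ $(1\le i\le n)$, with
relations
\begin{gather}
[\xi_i,\xi_j]_+=0,\qquad [y_i,y_j]=0\qquad(i\ne j),\notag\\
t_i\xi_j=-\xi_{s_i(j)}t_i,\qquad t_iy_j=y_{s_i(j)}t_i,\label{rel:t}\\
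[y_j,\xi_i]=ut_{ji}\quad(i\ne j),\qquad
[y_i,\xi_i]=u\sum_{k\ne i}t_{ik}.\label{rel:xiy}
\end{gather}
\end{definition}

The case $j=i+1$ of \eqref{rel:t} is not listed in \cite{W}, as it
follows from the case $j=i$ on conjugating by $t_i$.

\subsection{The PBW basis of $\Bn$}

For each $\sigma\in S_n$, fix an expression
$\sigma=s_{i_1}\cdots s_{i_r}$ and put $t_\sigma=t_{i_1}\cdots t_{i_r}$.

\begin{theorem}\label{th:PBWspin}
The elements $\xi^at_\sigma y^b$, with $a,b\in\Z_+^n$ and
$\sigma\in S_n$, form a basis of $\Bn$, and multiplication is a linear
isomorphism
$$\Cl[\xi_1,\ldots,\xi_n]\otimes\Tn\otimes\C[y_1,\ldots,y_n]
\stackrel{\cong}{\longrightarrow}\Bn .$$
\end{theorem}

\begin{proof}
By Theorem~\ref{th:PBW}, the $x^a\sigma y^b$ form a basis of $\An$ as
a left $\Cl_n$-module. The isomorphism $\Phi$ of
Theorem~\ref{th:iso} below sends $x^a\sigma y^b$ to a unit of $\Cl_n$
times $\xi^at_\sigma y^b$. So the $\xi^at_\sigma y^b$ form a
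$\Cl_n$-basis of $\Cl_n\otimes\Bn$, that is, a $\C$-basis of $\Bn$.
The $t_\sigma$ span $\Tn$, since the $t_i$ satisfy the Coxeter
relations up to sign. Thus multiplication takes a spanning family to a
basis.
\end{proof}

\section{The superalgebra isomorphism}\label{sec:isom}

This section uses only the definitions and \eqref{eq:refl}. Tensor
products are those of superalgebras, so odd elements of different
factors anticommute. Put
$$\kappa=\sqrt{-2},\qquad \beta_{ij}=\kappa^{-1}(c_i-c_j),\qquad
\beta_i=\beta_{i,i+1}.$$
Then $\beta_{ij}^2=-1$, and \eqref{eq:refl} gives
$\beta_{ij}v\beta_{ij}=s_{ij}(v)$ for $v\in V$.

\begin{theorem}\label{th:iso}
The assignments
$$c_i\mapsto c_i,\qquad y_i\mapsto y_i,\qquad
x_i\mapsto\kappa c_i\xi_i,\qquad s_i\mapsto\beta_it_i$$
define an isomorphism of superalgebras $\Phi:\An\to\Cl_n\otimes\Bn$.
Its inverse fixes $c_i$ and $y_i$, and sends
$\xi_i\mapsto\kappa^{-1}c_ix_i$ and $t_i\mapsto-\beta_is_i$.
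\end{theorem}

\begin{proof}
Let $F$ be generated by $\Cl_n$ and even symbols $s_i,x_i,y_i$,
subject only to their commutation relations with the $c_l$ in $\An$.
Make the invertible change of generators $s_i=\beta_it_i$,
$x_i=\kappa c_i\xi_i$. Since
$$s_ic_l-c_{s_i(l)}s_i=\beta_i[t_i,c_l]_+,\qquad
x_ic_l-(-1)^{\delta_{il}}c_lx_i=\kappa c_i[\xi_i,c_l]_+,$$
the relations of $F$ now say that each $c_l$ anticommutes with $t_i$
and $\xi_i$ and commutes with $y_i$. Thus $F=\Cl_n\otimes F^-$, where
$F^-$ is the free superalgebra on odd $t_i,\xi_i$ and even $y_i$.

For $v,w\in V$ and odd $g,h\in F^-$ we have
\begin{equation}\label{eq:rule}
(vg)(wh)=-vw\,gh,\qquad\text{hence}\qquad
s_i\cdot wh\cdot s_i=-s_i(w)\,t_iht_i .
\end{equation}
In $F$, define $t_{ij}$ by \eqref{eq:tij}, and let $s_{ij}=s_{ji}$ be
the word $s_{j-1}\cdots s_i\cdots s_{j-1}$ for $i<j$. Iterating the
second rule in \eqref{eq:rule} gives $s_{ij}=\beta_{ij}t_{ij}$. This
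holds for $i>j$ too, as both factors are antisymmetric. Therefore
\begin{equation}\label{eq:taut}
\tau_{ij}=\kappa c_i\beta_{ij}s_{ij}=\kappa c_it_{ji}.
\end{equation}

By the Coxeter presentation of $S_n$, the algebra $\An$ is the
quotient of $F$ by the $[y_i,y_j]$ and the left-hand sides below. Each
equality is read off from \eqref{eq:refl}, \eqref{eq:rule} and
\eqref{eq:taut}:
\begin{align*}
s_i^2-1&=t_i^2-1,\\
s_is_{i+1}s_i-s_{i+1}s_is_{i+1}
 &=-\beta_{i,i+2}\,(t_it_{i+1}t_i-t_{i+1}t_it_{i+1}),\\
s_is_j-s_js_i&=-\beta_i\beta_j\,[t_i,t_j]_+\qquad(|i-j|>1),\\
x_ix_j-x_jx_i&=2c_ic_j\,[\xi_i,\xi_j]_+\qquad(i\ne j),\\
s_ix_j-x_{s_i(j)}s_i&=-\kappa\beta_ic_j\,(t_i\xi_j+\xi_{s_i(j)}t_i),\\
s_iy_j-y_{s_i(j)}s_i&=\beta_i\,(t_iy_j-y_{s_i(j)}t_i),\\
{[y_j,x_i]}-u\tau_{ij}&=\kappa c_i\,([y_j,\xi_i]-ut_{ji})\qquad(i\ne j),\\
{[y_i,x_i]}+u\sum_{k\ne i}\tau_{ik}
 &=\kappa c_i\,\Big([y_i,\xi_i]-u\sum_{k\ne i}t_{ik}\Big).
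\end{align*}
Up to units of $\Cl_n$, the right-hand sides and the $[y_i,y_j]$ are
exactly the defining relations of $\Bn=F^-/I$. These are homogeneous,
so the ideal they generate in $F$ is $\Cl_n\otimes I$. Hence
$\An=F/(\Cl_n\otimes I)=\Cl_n\otimes\Bn$.
\end{proof}

\section{The affine and trigonometric isomorphisms}\label{sec:trig}

We write $x_i$, $\xi_i$, $y_i^{\pm1}$ for the generators
$\epsilon_i^\vee$, $\zeta_i$, $e^{\pm\epsilon_i}$ of \cite[\S5]{W}.
The trigonometric algebras $\An_{tr}$ and $\Bn_{tr}$ then arise from
the presentations just used by three changes. First, the $y_i$ are
inverted. Second, the relations of $s_i$ with $x_i,x_{i+1}$, and of
$t_i$ with $\xi_i,\xi_{i+1}$, are replaced by
$$x_{i+1}s_i-s_ix_i=u(1-c_{i+1}c_i),\qquad \xi_{i+1}t_i+t_i\xi_i=u.$$
Third, \eqref{rel:xy} and \eqref{rel:xiy} are replaced by
$$[x_i,f]=\sum_{k\ne i}f_{ik}\tau_{ik},\qquad
[\xi_i,f]=\sum_{k\ne i}f_{ik}t_{ki},$$
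where $f$ runs over the Laurent monomials in the $y$'s and
$f_{ik}=u\,y_{\min(i,k)}\partial_{ik}(f)$. Omitting the $y$'s and
taking $u=1$ gives the degenerate affine algebras
$\mathfrak H^{\mathfrak c}$ and $\mathfrak H^-$.

\begin{theorem}
The formulas of Theorem~\ref{th:iso} also define superalgebra
isomorphisms $\An_{tr}\cong\Cl_n\otimes\Bn_{tr}$ and
$\mathfrak H^{\mathfrak c}\cong\Cl_n\otimes\mathfrak H^-$.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{th:iso}, invert or omit the $y_i$ in $F$
and $F^-$. Since $\kappa\beta_ic_i=1-c_{i+1}c_i$, the fifth line of
the list in that proof and \eqref{eq:taut} give
\begin{align*}
x_{i+1}s_i-s_ix_i-u(1-c_{i+1}c_i)
 &=\kappa\beta_ic_i\,(\xi_{i+1}t_i+t_i\xi_i-u),\\
{[x_i,f]}-\sum_{k\ne i}f_{ik}\tau_{ik}
 &=\kappa c_i\,\Big([\xi_i,f]-\sum_{k\ne i}f_{ik}t_{ki}\Big).
\end{align*}
So the new relations also agree up to units of $\Cl_n$.
\end{proof}

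\end{document}
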